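\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exam}[subsubsection]{Example}

\def\AA{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Ql}{\QQ_\ell}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fpbar}{\overline{\FF}_p}
\newcommand{\GQ}{\textup{Gal}(\Qbar/\QQ)}
\newcommand{\hatG}{\widehat{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
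\newcommand{\calI}{\mathcal{I}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\barY}{\overline{Y}}
\newcommand{\tilL}{\widetilde{L}}
\newcommand{\upH}{\textup{H}}
\newcommand{\AS}{\textup{AS}}
\newcommand{\Bun}{\textup{Bun}}
\newcommand{\cl}{\textup{cl}}
\newcommand{\Frob}{\textup{Frob}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\GR}{\textup{GR}}
\newcommand{\GRc}{\textup{GR}^{\circ}}
\newcommand{\Gys}{\textup{Gys}}
\newcommand{\IC}{\textup{IC}}
\renewcommand{\Im}{\textup{Im}}
\newcommand{\Kl}{\textup{Kl}}
\newcommand{\opp}{\textup{opp}}
\newcommand{\pr}{\textup{pr}}
\newcommand{\res}{\textup{res}}
\newcommand{\Spec}{\textup{Spec}\,}
\newcommand{\spe}{\textup{sp}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\isom}{\stackrel{\sim}{\to}}

\title[Moments of Kloosterman sheaves via the open orbit]
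{Galois representations attached to moments of Kloosterman sheaves: a short proof of Yun's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yun attached a self-dual geometric representation of $\GQ$ to the moments of the Kloosterman sheaf of any almost simple group, and bounded its ramification. We give a short proof of this theorem. The pure part of a moment can be computed on the open orbit of an affine Schubert variety, where no intersection complex is needed. Integrating out one variable moves it into the cohomology of a hypersurface defined over $\ZZ$. The self-duality is then the cup product, and the ramification bound follows because specialization respects cup products. Yun's hypotheses on the geometric monodromy turn out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kloosterman sheaves and their moments}
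Let $p\neq\ell$ be primes and let $\psi:\FF_p\to\Ql(\mu_p)^{\times}$ be a nontrivial character. By a theorem of Deligne \cite{Del}, the Kloosterman sum
\begin{equation*}
a\longmapsto\sum_{x_1\cdots x_n=a}\psi(x_1+\cdots+x_n),\qquad a\in\FF_p^{\times},
\end{equation*}
is up to sign the trace function of a local system $\Kl_n$ of rank $n$ on $\Gm$ over $\FF_p$. Heinloth, Ng\^o and Yun \cite{HNY} generalized this construction to every split almost simple group $\hatG$. For the irreducible representation $V=V_\lambda$ of $\hatG$ of highest weight $\lambda$, they obtain a local system $\Kl^{V}$ on $\Gm$. It is pure of weight
\begin{equation*}
w=\pair{2\rho,\lambda},
\end{equation*}
where $2\rho$ is the sum of the positive coroots of $\hatG$. The standard representation of $\textup{SL}_n$ gives back $\Kl_n$.

The $V$-moment is the sum of the Frobenius traces of $\Kl^V$ over the points of $\FF_p^{\times}$. By the trace formula it is computed by $\upH^*_c(\Gm,\Kl^V)$, whose essential part is the following Frobenius module.

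\begin{defn}
The {\em pure part of the $V$-moment} is
\begin{equation*}
M^{V}_{!*,\FF_p}=\Im\bigl(\upH^1_c(\mathbb{G}_{m,\Fpbar},\Kl^V)\to\upH^1(\mathbb{G}_{m,\Fpbar},\Kl^V)\bigr).
\end{equation*}
\end{defn}

\subsection{Yun's theorem}
Fu and Wan \cite{FW} showed that, as $p$ varies, the symmetric power moments of $\Kl_n$ are the traces of a virtual Galois representation. Yun constructed a true representation, for every $\hatG$. This is the main theorem of \cite{Yun}, and it underlies the proof given there of two conjectures of Evans. We prove it in the following form.

\begin{theorem}[proved in \S\ref{ss:Gal}--\S\ref{pf mot}]\label{th:main}
Let $\lambda\neq0$, $V=V_\lambda$ and $w=\pair{2\rho,\lambda}$. For every prime $\ell$ there is a continuous finite-dimensional $\Ql$-representation $M_\ell$ of $\GQ$ with an equivariant, $(-1)^{w+1}$-symmetric perfect pairing
\begin{equation*}
M_\ell\otimes M_\ell\to\Ql(-w-1).
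\end{equation*}
Thus $\GQ$ maps to $\textup{GO}(M_\ell)$ for odd $w$, and to $\textup{GSp}(M_\ell)$ for even $w$. These representations have the following properties.
\begin{enumerate}
\item\label{motivic} There is a smooth projective variety $X$ over $\QQ$ of dimension $w-1$, independent of $\ell$, such that $M_\ell$ is a subquotient of $\upH^{w-1}(X_{\Qbar},\Ql)(-1)$.
\item\label{ram} For every prime $p\neq\ell$, with inertia group $\calI_p$, there is a canonical injection of $\Frob_p$-modules
\begin{equation*}
\iota_p:M^{V}_{!*,\FF_p}\incl\Ql(\mu_p)\otimes\Im\bigl(M_\ell^{\calI_p}\to(M_\ell)_{\calI_p}\bigr).
\end{equation*}
For all but finitely many $p$, the group $\calI_p$ acts trivially and $\iota_p$ is bijective.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3.1]{Yun}. There it is also assumed that $V$ has no invariants under the geometric monodromy group for large $p$, and \eqref{ram} is asserted for those $p$ at which $\Kl^V$ has no geometrically trivial subquotient. We need neither condition. We also recover the compatibility of the system $\{M_\ell\}$ (Corollary \ref{c:compatible}). We do not revisit the applications to $\Kl_2$.

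\subsection{The method and its relation to earlier work}
The sheaf $\Kl^V$ is built from an Artin--Schreier sheaf and the intersection complex of an affine Schubert variety. Yun carries both to $\Spec\ZZ[\ell^{-1}]$, the first through Laumon's homogeneous Fourier transform and the second through results of Pappas and Zhu on nearby cycles. His pairing comes from convolution on the integral affine Grassmannian and from the opposition involution, with type $A_{2n}$ treated apart. Part \eqref{ram} is proved with perverse sheaves on $\Spec\ZZ[\ell^{-1}]$, and part \eqref{motivic} with a Bott--Samelson resolution and the decomposition theorem.

We use none of these tools, because we remove both sheaves while still in characteristic $p$. There are two steps.

First, the boundary of the Schubert variety does not affect the pure part of the moment (Proposition \ref{p:open}). So the intersection complex can be replaced by the constant sheaf on the open orbit.

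Second, after a finite covering the phase becomes $s\cdot g(u)$, where $s\in\Gm$ and $g$ is a function on a smooth $\ZZ$-scheme $U$. Integration over $s$ leads to the hypersurface $Z=\{g=0\}$, and it turns the duality between $\psi$ and $\psi^{-1}$ into the cup product on $Z$ (Proposition \ref{p:hyp}).

The resulting representation is
\begin{equation*}
M_\ell=\ker\Bigl(\upH^{w-1}_c(Z_{\Qbar},\Ql)^{\mu_h}(-1)\xrightarrow{\ \textup{Gysin}\ }\upH^{w+1}_c(U_{\Qbar},\Ql)\Bigr)\Big/\textup{radical},
\end{equation*}
where $h$ is the Coxeter number and the radical is taken for the cup product pairing. Nothing has to be known about the singularities of $Z$ or of its reductions.

Several ideas are borrowed. The use of the torus action in Lemma \ref{l:torus} comes from \cite{Yun}. So does the plan of dividing by the radical of a pairing and comparing pairings in characteristics $0$ and $p$, and a hypersurface like $Z$ occurs in \cite[\S3.4]{Yun} inside a Bott--Samelson variety. The second step adapts the method of Fres\'an, Sabbah and Yu \cite{FSY}, inspired by the exponential motives of Fres\'an and Jossen. They realize the symmetric power moments of $\Kl_n$, with their self-duality, in the cohomology of a hypersurface in a torus. Qin \cite{Qin} extended this to other representations of $\textup{SL}_n$, and Lim, Tu and Yu \cite{LTY} to twisted moments of $\Kl_2$. These papers start from tensor powers of Deligne's sheaf, and in the cases they treat they obtain finer local information than \eqref{ram}. What is added here is the first step, which makes the method available for every pair $(\hatG,V)$, and the deduction of \eqref{ram} at all primes from the specialization map of $Z$ alone.

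Besides the formalism of \'etale cohomology, the proof uses the theorem of \cite{HNY} that defines $\Kl^V$, the standard facts listed in \S\ref{sss:Gr}, Deligne's theory of weights, and resolution of singularities over $\QQ$. No result of \cite{Yun}, \cite{FSY} or \cite{Qin} is assumed.

\subsection{Convention}
Passing to a covering, we take $\hatG$ simply connected, as in \cite{Yun}. Let $G$ be the dual split adjoint group over $\ZZ$. Fix opposite Borel subgroups $B$ and $B^{\opp}$ with intersection $T$, and let $N$ be the unipotent radical of $B$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\theta$ the highest root and $h$ the Coxeter number. The cocharacter $\rho^\vee$ of $T$ is defined by $\pair{\alpha_i,\rho^\vee}=1$, so that $\pair{\theta,\rho^\vee}=h-1$.

Functors on sheaves are derived. The cohomology of a variety over a field is taken over the algebraic closure, with coefficients $\Ql$ if none are shown. For $W$ smooth of dimension $d$, we write $\tr_W:\upH^{2d}_c(W)\to\Ql(-d)$ for the trace map. Given $p\neq\ell$, we put $E=\Ql(\mu_p)$ and $\bpsi=\psi^{-1}$, and $\AS_\psi$ is the Artin--Schreier $E$-sheaf on $\AA^1_{\FF_p}$. We fix an embedding $\Qbar\incl\Qbar_p$, which determines $\calI_p$. Frobenius elements are geometric.

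\section{Geometry of the moments}
In this section we express $M^V_{!*,\FF_p}$ through cohomology with constant coefficients. In \S\ref{ss:Kl} we recall the definition of $\Kl^V$, setting up the underlying spaces over $\ZZ$. We remove the intersection complex in \S\ref{ss:open} and the Artin--Schreier sheaf in \S\ref{ss:hyp}.

\subsection{Review of Kloosterman sheaves}\label{ss:Kl}

\subsubsection{The affine Grassmannian}\label{sss:Gr}
Let $\Gr=LG/L^+G$ be the affine Grassmannian over $\ZZ$. The $L^+G$-orbit $\Gr_\mu$ of a dominant coweight $\mu$ is an iterated affine space bundle over a partial flag variety of $G$. It is smooth and quasi-projective over $\ZZ$, with geometrically irreducible fibers of dimension $\pair{2\rho,\mu}$.

Over $\FF_p$, let $\Gr_{\leq\mu}$ be the closure of $\Gr_\mu$, and let $\IC_\mu$ be the middle extension of $E[\pair{2\rho,\mu}]$ from $\Gr_\mu$. We use three standard facts.
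\begin{enumerate}
\item[(a)] $\IC_\mu$ is pure of weight $\pair{2\rho,\mu}$, and self-dual up to a Tate twist \cite[\S5.3]{BBD}.
\item[(b)] The dimensions of the orbits in $\Gr_{\leq\mu}$, and the degrees in which $\IC_\mu$ has nonzero stalks, are all congruent to $\pair{2\rho,\mu}$ modulo $2$ (\cite{KL}, \cite[\S11]{Lu}).
\item[(c)] Over $\Fpbar$, the simple $L^+G$-equivariant perverse sheaves on $\Gr$ are the $\IC_\mu$, because the stabilizers are connected.
\end{enumerate}

Let $t$ be the coordinate on $\PP^1$. The Beilinson--Drinfeld Grassmannian $\GR$ classifies triples $(x,\calE,\tau)$, where $x\in\Gm$, $\calE$ is a $G$-bundle on $\PP^1$, and $\tau$ is a trivialization of $\calE$ away from $x$. The local coordinate $t/x-1$ identifies $\GR$ with $\Gr\times\Gm$. The pullback of $\IC_\mu$ to $\GR$, or to a subscheme of it, is again denoted by $\IC_\mu$.

\subsubsection{The open part of $\GR$ and the phase}
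We follow \cite[\S5.2]{HNY}, in the form given in \cite[\S2.6]{Yun}. Let $\bI_0\subset G[[t]]$ be the preimage of $B^{\opp}$, and let $\bI_\infty(1)\subset G[[t^{-1}]]$ be the preimage of $N$. Fix coordinates over $\ZZ$ on the root groups of $\alpha_1,\dots,\alpha_r$ and $-\theta$. An element of $\bI_\infty(1)$ is congruent modulo $t^{-2}$ to $n(1+t^{-1}\xi)$, with $n\in N$ and $\xi\in\textup{Lie}\,G$. Adding the $\alpha_i$-coordinates of $n$ and the $(-\theta)$-coordinate of $\xi$ defines the affine generic character
\begin{equation*}
\phi:\bI_\infty(1)\to\Ga.
\end{equation*}

Let $\Bun$ be the smooth stack over $\ZZ$ of $G$-bundles on $\PP^1$ with a $B^{\opp}$-reduction at $0$ and an $N$-reduction at $\infty$. The trivial object $\star$ has automorphism group $B^{\opp}\cap N=1$. Its sheaf of infinitesimal automorphisms is $\mathcal{O}(-1)^{\dim G}$, which has no $\upH^1$. Hence $\star:\Spec\ZZ\to\Bun$ is an open immersion. The components of $\Bun$ are indexed by the elements $\omega$ of length zero in the extended affine Weyl group. A representative $\dot\omega\in N_G(T)(\ZZ[t,t^{-1}])$ normalizes $\bI_0$, so regluing at $0$ by $\dot\omega$ is an automorphism of $\Bun$. It carries $\star$ to an open point $\star_\omega$ of the component $\omega$.

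For $(x,\calE,\tau)\in\GR$, the trivialization $\tau$ gives $\calE$ reductions at $0$ and $\infty$. This defines a map $\GR\to\Bun$, and $\GRc\subset\GR$ is the open preimage of the points $\star_\omega$. On $\GRc$, the unique isomorphism $\calE\cong\star_\omega$ turns $\tau$ into a $G$-valued function. So $\GRc$ classifies pairs $(x,\gamma)$, with $x\in\Gm$ and $\gamma:\PP^1-\{0,x\}\to G$, such that
\begin{equation}\label{gamma}
\gamma\in\textstyle\bigsqcup_\omega\dot\omega\,\bI_0\ \textup{ at }0,\qquad\gamma\in\bI_\infty(1)\ \textup{ at }\infty.
\end{equation}
We obtain two morphisms over $\ZZ$,
\begin{equation*}
\Gm\xleftarrow{\ \pi\ }\GRc\xrightarrow{\ F\ }\AA^1,\qquad\pi(x,\gamma)=x,\quad F(x,\gamma)=\phi(\gamma).
\end{equation*}
Over $\FF_p$ we put $L_\psi=F^*\AS_\psi$. The Kloosterman sheaves are defined by the following theorem.

\begin{theorem}[Heinloth--Ng\^o--Yun {\cite[Theorem 1(1), \S4 and \S5.2]{HNY}}]\label{th:HNY}
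For every dominant coweight $\mu$ and every nontrivial $\psi$, the natural map
\begin{equation*}
\pi_!(\IC_\mu\otimes L_\psi)\to\pi_*(\IC_\mu\otimes L_\psi)
\end{equation*}
is an isomorphism of complexes on $\Gm$ over $\FF_p$, and both sides are a local system placed in degree $0$. This local system is $\Kl^{V_\mu}$.
\end{theorem}

By (a), and since the two direct images agree, $\Kl^{V_\mu}$ is pure of weight $\pair{2\rho,\mu}$.

\begin{lemma}\label{l:torus}
There is an action of $\Gm$ on $\GRc$ over $\ZZ$ which preserves each stratum $\GRc\cap(\Gr_\mu\times\Gm)$ and satisfies
\begin{equation*}
\pi(s\cdot y)=s^h\pi(y),\qquad F(s\cdot y)=sF(y).
\end{equation*}
\end{lemma}
\begin{proof}
Put
\begin{equation*}
s\cdot(x,\gamma(t))=\bigl(s^hx,\ \rho^\vee(s)\,\gamma(s^{-h}t)\,\rho^\vee(s)^{-1}\bigr).
\end{equation*}
Rescaling $t$ and conjugating by $T$ preserve the conditions \eqref{gamma} and the type of the singularity at the moving point. The $\alpha_i$-coordinates of $n$ are multiplied by $s$. The $(-\theta)$-coordinate of $\xi$ is multiplied by $s^{h}s^{-(h-1)}=s$.
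\end{proof}

\subsubsection{The schemes $Y$, $U$ and $Z$}\label{sss:YUZ}
Fix $\lambda\neq0$ for the rest of the paper, and define schemes over $\ZZ$ by
\begin{equation*}
Y=\GRc\cap(\Gr_\lambda\times\Gm),\qquad U=Y\cap\pi^{-1}(1),\qquad Z=g^{-1}(0),\quad\textup{where }g=F|_U.
\end{equation*}
Then $U$ is open in $\Gr_\lambda$, and $Y$ and $U$ are smooth over $\ZZ$ of relative dimensions $w+1$ and $w$. The subgroup $\mu_h\subset\Gm$ acts on $U$ and on $Z$. By Lemma \ref{l:torus}, the map
\begin{equation*}
q:U\times\Gm\to Y,\qquad q(u,s)=s\cdot u,
\end{equation*}
is the base change along $\pi$ of the $h$-th power map of $\Gm$. It is a $\mu_h$-torsor for the action $\zeta(u,s)=(\zeta\cdot u,\zeta^{-1}s)$, and
\begin{equation}\label{phase}
F(q(u,s))=s\,g(u).
\end{equation}

\begin{exam}
For the standard representation of $\textup{SL}_n$ one recovers Deligne's construction \cite[\S3]{HNY}. Here $Y=\Gm^n$, the map $\pi$ is the product, $F$ is the sum, and $\Gm$ acts by scaling. Thus $Z$ is given by $x_1\cdots x_n=1$ and $x_1+\cdots+x_n=0$.
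\end{exam}

\subsection{Moments via the open orbit}\label{ss:open}
In this subsection all schemes are over $\FF_p$, with $p\neq\ell$. Put
\begin{equation*}
A_\psi=\upH^{w+1}_c(Y,L_\psi),\qquad R_\psi=\{a\in A_\psi:\ \tr_Y(a\cup b)=0\textup{ for all }b\in A_{\bpsi}\}.
\end{equation*}
By Poincar\'e duality on $Y$, the space $R_\psi$ is the kernel of the map $A_\psi\to\upH^{w+1}(Y,L_\psi)$ that forgets supports.

\begin{prop}\label{p:open}
There is a canonical exact sequence of $\Frob_p$-modules
\begin{equation*}
0\to R_\psi\to A_\psi\to M^V_{!*,\FF_p}\to0,
\end{equation*}
and it has a unique $\Frob_p$-equivariant splitting.
\end{prop}
\begin{proof}
Let $\barY=\GRc\cap(\Gr_{\leq\lambda}\times\Gm)$ and $D=\barY-Y$. We first show that
\begin{equation}\label{vanish}
\upH^1_c(D,\IC_\lambda\otimes L_\psi)=0.
\end{equation}
Along a boundary orbit $\Gr_\mu$, the stalks of the middle extension $\IC_\lambda$ lie in degrees $<-\dim\Gr_\mu$. By (b) they lie in degrees $\leq-\dim\Gr_\mu-2$. So the restriction of $\IC_\lambda$ to $\Gr_{\leq\lambda}-\Gr_\lambda$ lies in perverse degrees $\leq-2$. It is equivariant, so by (c) it is, over $\Fpbar$, a successive extension of complexes $\IC_\mu[n]$ with $n\geq2$. For each of these, Theorem \ref{th:HNY} gives
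\begin{equation*}
\upH^1_c(D,\IC_\mu[n]\otimes L_\psi)=\upH^{1+n}_c(\Gm,\Kl^{V_\mu})=0,
\end{equation*}
because $\Gm$ is a curve. This proves \eqref{vanish}.

Since $\IC_\lambda|_Y=E[w]$, excision now gives an exact sequence
\begin{equation}\label{excision}
\upH^0_c(D,\IC_\lambda\otimes L_\psi)\to A_\psi\to\upH^1_c(\barY,\IC_\lambda\otimes L_\psi)\to0.
\end{equation}
The same holds for $\bpsi$. The Verdier dual of the surjection for $\bpsi$ is the restriction map $\upH^1(\barY,\IC_\lambda\otimes L_\psi)\to\upH^{w+1}(Y,L_\psi)$, which is therefore injective. The map that forgets supports on $Y$ factors through the corresponding map on $\barY$. By Theorem \ref{th:HNY}, this factorization reads
\begin{equation*}
A_\psi\surj\upH^1_c(\Gm,\Kl^V)\to\upH^1(\Gm,\Kl^V)\incl\upH^{w+1}(Y,L_\psi).
\end{equation*}
Hence $A_\psi/R_\psi=M^V_{!*,\FF_p}$.

For the splitting we compare weights. The first term of \eqref{excision} has weights $\leq w$, by (a) and \cite[3.3.1]{WeilII}. The kernel of $\upH^1_c(\Gm,\Kl^V)\to\upH^1(\Gm,\Kl^V)$ is a quotient of the sum of the inertia invariants of $\Kl^V$ at $0$ and $\infty$, so it also has weights $\leq w$ \cite[1.8.1]{WeilII}. Thus $R_\psi$ has weights $\leq w$. On the other hand $M^V_{!*,\FF_p}$ is pure of weight $w+1$ \cite[3.2.3]{WeilII}. The characteristic polynomials of $\Frob_p$ on the two ends of the sequence are therefore coprime, and the sequence splits uniquely.
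\end{proof}

\subsection{Moments via a hypersurface}\label{ss:hyp}

\subsubsection{The Gysin map}
Work over $S=\Spec\ZZ[\ell^{-1}]$, and let $i:Z\incl U$ be the inclusion. Pulling back the cycle class of the zero section of $\AA^1_S$ along $g$ gives a class in $\upH^2_Z(U,\Ql(1))$, that is, a morphism
\begin{equation*}
\cl:i_*\Ql\to\Ql(1)[2]
\end{equation*}
on $U$. This requires no smoothness or flatness of $Z$. Let $k$ be $\Qbar$, or $\Fpbar$ with $p\neq\ell$. Then $\cl$ induces maps $\Gys:\upH^n_c(Z_k)(-1)\to\upH^{n+2}_c(U_k)$.

\begin{defn}\label{def:P}
For $a,b\in\upH^{w-1}_c(Z_k)(-1)$, put
\begin{equation*}
\pair{a,b}=\tr_U\bigl(\Gys(a\cup b)\bigr)\in\Ql(-w-1).
\end{equation*}
Let $P_k$ be the kernel of $\Gys:\upH^{w-1}_c(Z_k)^{\mu_h(k)}(-1)\to\upH^{w+1}_c(U_k)$.
\end{defn}

The pairing is $(-1)^{w+1}$-symmetric, since the cup product is graded commutative. It is equivariant for the Galois group of $k$ over its prime field. That group normalizes the action of $\mu_h(k)$, so it preserves $P_k$.

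For the rest of this subsection we return to $\FF_p$. Let $\tilL_\psi$ be the pullback of $\AS_\psi$ to $U\times\AA^1$ along $(u,s)\mapsto sg(u)$. The first assertion of the next lemma is the familiar sheaf-theoretic form of the orthogonality of characters.

\begin{lemma}\label{l:integrate}
Restriction to $Z\times\AA^1$, followed by the trace map of $\AA^1$, is an isomorphism
\begin{equation*}
\beta_\psi:\upH^{w+1}_c(U\times\AA^1,\tilL_\psi)\isom\upH^{w-1}_c(Z,E)(-1).
\end{equation*}
There is a constant $c\in E^\times$ such that, for all $a$ in the source of $\beta_\psi$ and all $b$ in the source of $\beta_{\bpsi}$,
\begin{equation}\label{two}
a|_{U\times\{0\}}=c\,\Gys(\beta_\psi a),\qquad\tr_{U\times\AA^1}(a\cup b)=c\,\pair{\beta_\psi a,\beta_{\bpsi}b}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pr:U\times\AA^1\to U$ be the projection, and put $K_\psi=\pr_!\tilL_\psi(1)[2]$. Since $\upH^*_c(\AA^1,\AS_\psi)=0$, the stalks of $K_\psi$ vanish where $g\neq0$. Over $Z$ the sheaf $\tilL_\psi$ is constant. So the trace map identifies $K_\psi$ with $i_*E$, and $\beta_\psi$ is an isomorphism.

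Restriction to $s=0$, and the cup product along the fibers of $\pr$, give two morphisms
\begin{align*}
\res&:\ i_*E=K_\psi\to E(1)[2],\\
m&:\ i_*E=K_\psi\otimes K_{\bpsi}\to\pr_!E(2)[4]=E(1)[2].
\end{align*}
The left sides of \eqref{two} are $\res(\beta_\psi a)$ and $\tr_U\bigl(m(\beta_\psi a\cup\beta_{\bpsi}b)\bigr)$. It therefore suffices to show that $\res=c\cdot\cl$ with $c\neq0$, and that $m=\res$. We may work over $\Fpbar$.

By proper base change, $\res$ is the pullback along $g$ of the analogous morphism $\res_0$ for the identity function $z$ on $\AA^1$. Now $\res_0$ lies in $\upH^2_{\{0\}}(\AA^1,E(1))$, which is the line spanned by the class of the origin. So $\res_0$ is $c$ times this class for some $c\in E$, and $\res=c\cdot\cl$. Up to shift and twist, the compactly supported cohomology of the cone of $\res_0$ is that of the Artin--Schreier sheaf of $sz$ on $\{(z,s):s\neq0\}$. This vanishes, as one sees by integrating over $z$ first. The cone of the zero morphism has nonzero compactly supported cohomology, so $c\neq0$.

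Let $\epsilon:U\to U\times\AA^1$ be the zero section. Tensor its cycle class $\epsilon_*E\to E(1)[2]$ with $\tilL_{\bpsi}$, which is constant along $\epsilon$, and apply $\pr_!$. The result is a morphism $e:E\to K_{\bpsi}=i_*E$. It is the restriction map, because a point of $\AA^1$ has trace $1$. Hence $1\otimes e:K_\psi\to K_\psi\otimes K_{\bpsi}$ is the identity of $i_*E$. By the projection formula, taking the cup product with the class of a section and then integrating over the fibers is restriction to that section. In other words $m\circ(1\otimes e)=\res$, and so $m=\res$.
\end{proof}

\begin{prop}\label{p:hyp}
For every $p\neq\ell$ and every nontrivial $\psi$ there is a canonical surjection of $\Frob_p$-modules $\Phi_\psi:A_\psi\surj E\otimes P_{\Fpbar}$. There is a constant $c'\in E^\times$ such that
\begin{equation*}
\pair{\Phi_\psi a,\Phi_{\bpsi}b}=c'\,\tr_Y(a\cup b)\qquad\textup{for all }a\in A_\psi,\ b\in A_{\bpsi}.
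\end{equation*}
\end{prop}
\begin{proof}
Let $\Gamma=\mu_h(\Fpbar)$. The map $q$ of \S\ref{sss:YUZ} is finite flat of degree $h$. It is the composite of a universal homeomorphism (the identity if $p\nmid h$) and an \'etale Galois covering with group $\Gamma$. By \eqref{phase} it induces an isomorphism
\begin{equation*}
q^*:A_\psi\isom\upH^{w+1}_c(U\times\Gm,\tilL_\psi)^{\Gamma},
\end{equation*}
and $\tr_{U\times\Gm}\circ q^*=h\cdot\tr_Y$ in top degree.

The action of $\Gamma$ extends to $U\times\AA^1$ and preserves the function $sg(u)$. Taking invariants in the excision sequence gives an exact sequence
\begin{equation*}
\upH^{w+1}_c(U\times\Gm,\tilL_\psi)^\Gamma\xrightarrow{\ j\ }\upH^{w+1}_c(U\times\AA^1,\tilL_\psi)^\Gamma\to\upH^{w+1}_c(U\times\{0\},E).
\end{equation*}
The isomorphism $\beta_\psi$ is $\Gamma$-equivariant, because scalings act trivially on $\upH^2_c(\AA^1)$. Define $\Phi_\psi=\beta_\psi\circ j\circ q^*$. By the first formula in \eqref{two}, its image is $E\otimes P_{\Fpbar}$. The extension by zero $j$ respects cup products and traces, so the second formula in \eqref{two} gives the last assertion with $c'=h/c$.
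\end{proof}

\section{The Galois representations}
We now prove Theorem \ref{th:main}. From here on, only the cohomology of $Z$ and $U$ with constant coefficients has to be compared in different characteristics.

\subsection{Construction of $M_\ell$}\label{ss:Gal}

\begin{defn}
Let $M_\ell$ be the quotient of $P_{\Qbar}$ by its radical $\{a\in P_{\Qbar}:\pair{a,P_{\Qbar}}=0\}$.
\end{defn}

This is a continuous finite-dimensional representation of $\GQ$. By the remarks after Definition \ref{def:P}, the induced pairing $M_\ell\otimes M_\ell\to\Ql(-w-1)$ is equivariant and $(-1)^{w+1}$-symmetric. It is perfect by construction.

\begin{lemma}\label{l:sp}
For every $p\neq\ell$, specialization gives a $\Frob_p$-equivariant map
\begin{equation*}
\spe:P_{\Fpbar}\to P_{\Qbar}^{\calI_p}
\end{equation*}
which preserves the pairing. For all but finitely many $p$, it maps $P_{\Fpbar}$ isomorphically onto $P_{\Qbar}$.
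\end{lemma}
\begin{proof}
A constructible $\Ql$-sheaf $\calF$ on $S$ has a Frobenius-equivariant specialization map $\calF_{\Fpbar}\to\calF_{\Qbar}^{\calI_p}$. This map is functorial and compatible with tensor products. It is an isomorphism onto $\calF_{\Qbar}$ wherever $\calF$ is lisse, hence for almost all $p$.

Let $f_Z$ and $f_U$ be the structure maps of $Z$ and $U$ over $S$. The sheaves $R^nf_{Z,!}\Ql$ and $R^nf_{U,!}\Ql$ are constructible, and their stalks are $\upH^n_c(Z_k)$ and $\upH^n_c(U_k)$ \cite[XVII, \S5]{SGA4}. The cup product and $\Gys$ are the stalks of morphisms between these sheaves and their tensor products. The map $\tr_U$ also comes from a morphism of sheaves on $S$, because $U$ is smooth over $S$ \cite[XVIII, 2.9]{SGA4}. Specialization therefore commutes with all three.

It remains to treat the invariants. Specialization maps are unchanged by pulling back to the cyclotomic ring $\ZZ[\ell^{-1},\zeta_h]\subset\Qbar$. Over this ring the finite group $\mu_h(\Qbar)$ acts on the scheme $Z$, so specialization commutes with its action. On the special fiber it acts through the reduction map $\mu_h(\Qbar)\to\mu_h(\Fpbar)$, which is surjective even when $p\mid h$. Hence invariants are sent to invariants, and bijectively so when specialization is bijective.
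\end{proof}

\subsection{Proof of Theorem \ref{th:main}(\ref{ram})}\label{pf ram}
Let $p\neq\ell$, and consider the composite
\begin{equation*}
\Theta_\psi:A_\psi\xrightarrow{\Phi_\psi}E\otimes P_{\Fpbar}\xrightarrow{\spe}E\otimes P_{\Qbar}^{\calI_p}\to E\otimes M_\ell^{\calI_p}.
\end{equation*}
By Proposition \ref{p:hyp} and Lemma \ref{l:sp}, it commutes with $\Frob_p$, and
\begin{equation}\label{isometry}
\pair{\Theta_\psi a,\Theta_{\bpsi}b}=c'\,\tr_Y(a\cup b),\qquad c'\neq0.
\end{equation}
Proposition \ref{p:open} gives a canonical decomposition $A_\psi=R_\psi\oplus M^V_{!*,\FF_p}$. For $a\in M^V_{!*,\FF_p}$, we define $\iota_p(a)$ to be the image of $\Theta_\psi a$ in $E\otimes(M_\ell)_{\calI_p}$.

Suppose $a\neq0$. Then $a\notin R_\psi$, so by \eqref{isometry} there is $b\in A_{\bpsi}$ with $\pair{\Theta_\psi a,\Theta_{\bpsi}b}\neq0$. The group $\calI_p$ fixes $\Theta_{\bpsi}b$ and acts trivially on $\Ql(-w-1)$. Hence the linear form $\pair{\,\cdot\,,\Theta_{\bpsi}b}$ on $E\otimes M_\ell$ factors through the coinvariants of $\calI_p$, and it is nonzero on $\iota_p(a)$. Thus $\iota_p$ is injective.

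Now let $p$ lie outside the finite set of Lemma \ref{l:sp}. Then $\calI_p$ acts trivially on $M_\ell$, and both $\Theta_\psi$ and $\Theta_{\bpsi}$ map onto $E\otimes M_\ell$. By \eqref{isometry}, the subspace $\Theta_\psi(R_\psi)$ is orthogonal to all of $E\otimes M_\ell$, so it is zero. Hence $\iota_p$ is surjective. \qed

\medskip
The following consequence is stated in \cite[Corollary 3.3.5]{Yun} under the monodromy hypotheses. It is not needed for the rest of the proof.

\begin{cor}\label{c:compatible}
The characteristic polynomial of $\Frob_p$ on $M^V_{!*,\FF_p}$ has integer coefficients and is independent of $\ell\neq p$. Its degree $d_p$ is at most $d=\dim M_\ell$, with equality for almost all $p$. If $p\neq\ell$ and $d_p=d$, then $M_\ell$ is unramified at $p$ and $E\otimes M_\ell\cong M^V_{!*,\FF_p}$. Thus $\{M_\ell\}$ is a compatible system, pure of weight $w+1$, with exceptional set $\{p:d_p<d\}$.
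\end{cor}
\begin{proof}
Everything follows from Theorem \ref{th:main}\eqref{ram} once the first assertion is known. Let $\chi$ be the trace function of $\IC_\lambda$ on $\barY(\FF_{p^n})$. On each stratum it is a constant integer independent of $\ell$, namely a Kazhdan--Lusztig polynomial evaluated at $p^n$, up to the sign $(-1)^w$ (\cite{KL}, \cite[\S11]{Lu}). By Lemma \ref{l:torus}, all fibers of $F$ over $\FF_{p^n}^\times$ give the same sum of $\chi$. Therefore
\begin{equation*}
\sum_{x\in\FF_{p^n}^\times}\Tr(\Frob_x,\Kl^V)=\sum_{F(y)=0}\chi(y)-\sum_{F(y)=1}\chi(y).
\end{equation*}
So the $L$-function of $\Kl^V$ is a rational function over $\QQ$, independent of $\ell$, and the same is true of its factor of weight $w+1$. Since $\upH^0_c(\Gm,\Kl^V)=0$ and $\upH^2_c(\Gm,\Kl^V)$ has weight $w+2$, this factor is the reversed characteristic polynomial on $M^V_{!*,\FF_p}$. Finally, $M^V_{!*,\FF_p}$ embeds in $\upH^{w-1}_c(Z_{\Fpbar},E)(-1)$ by $\Phi_\psi$, so its Frobenius eigenvalues are algebraic integers \cite[XXI, \S5]{SGA7}.
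\end{proof}

\subsection{Proof of Theorem \ref{th:main}(\ref{motivic})}\label{pf mot}
If $Z_\QQ$ is empty, then $M_\ell=0$. If $g$ vanishes identically on $U_\QQ$, then over $\Qbar$ the class $\cl$ is pulled back from a point, so the pairing is zero and again $M_\ell=0$. In these cases we take $X=\PP^{w-1}$.

Otherwise $Z_\QQ$ has pure dimension $w-1$, because $U_\QQ$ is irreducible of dimension $w$. Let $\overline{Z}$ be the reduced closure of $Z_\QQ$ in a projective space. Let $\nu:X\to\overline{Z}$ be a projective resolution of singularities over $\QQ$ \cite{Hir}.\footnote{As in \cite{Yun}, this $X$ may be disconnected. For $w\geq2$ it can be replaced by a geometrically connected variety: the product of its geometric components is defined over $\QQ$, and by the K\"unneth and weak Lefschetz theorems $\upH^{w-1}(X)$ embeds in the cohomology of a smooth linear section of dimension $w-1$ of that product. For $w=1$ the sheaf is $\Kl_2$ and $M_\ell=0$, so a point will do.} The variety $X$ is smooth and projective of dimension $w-1$, and it does not depend on $\ell$. Pullback followed by extension by zero gives a $\GQ$-equivariant map
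\begin{equation*}
\kappa:\upH^*_c(Z_\QQ)\to\upH^*_c(\nu^{-1}(Z_\QQ))\to\upH^*(X)
\end{equation*}
which respects cup products. It is bijective in degree $2w-2$, since in that degree both sides equal the compactly supported cohomology of a common dense open subset.

Let $a\in P_{\Qbar}$ satisfy $\kappa(a)=0$. For every $b\in P_{\Qbar}$ we have $\kappa(a\cup b)=0$, hence $a\cup b=0$ and $\pair{a,b}=0$. So $a$ lies in the radical. It follows that $M_\ell$ is a quotient of the subrepresentation $\kappa(P_{\Qbar})$ of $\upH^{w-1}(X)(-1)$. The proof of Theorem \ref{th:main} is complete. \qed

\begin{thebibliography}{99}

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982).

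\bibitem{Del} P. Deligne, {\em Applications de la formule des traces aux sommes trigonom\'etriques}, in Cohomologie \'etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977, 168--232.

\bibitem{WeilII} P. Deligne, {\em La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{SGA7} P. Deligne and N. Katz, {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{FSY} J. Fres\'an, C. Sabbah and J.-D. Yu, {\em Hodge theory of Kloosterman connections}, Duke Math. J. 171 (2022), 1649--1747.

\bibitem{FW} L. Fu and D. Wan, {\em $L$-functions of symmetric products of the Kloosterman sheaf over $\ZZ$}, Math. Ann. 342 (2008), 387--404.

\bibitem{HNY} J. Heinloth, B. C. Ng\^o and Z. Yun, {\em Kloosterman sheaves for reductive groups}, Ann. of Math. (2) 177 (2013), 241--310.

\bibitem{Hir} H. Hironaka, {\em Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. (2) 79 (1964), 109--326.

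\bibitem{KL} D. Kazhdan and G. Lusztig, {\em Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36, Amer. Math. Soc., 1980, 185--203.

\bibitem{LTY} Z. L. Lim, F.-T. Tu and J.-D. Yu, {\em Galois representations and modularity for twisted moments of Kloosterman sums}, arXiv:2609.13576.

\bibitem{Lu} G. Lusztig, {\em Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983), 208--229.

\bibitem{Qin} Y. Qin, {\em $L$-functions of Kloosterman sheaves}, arXiv:2305.04882.

\bibitem{Yun} Z. Yun, {\em Galois representations attached to moments of Kloosterman sums and conjectures of Evans}, with an appendix by C. Vincent, Compos. Math. 151 (2015), 68--120. Statements are cited by their numbers in the preprint arXiv:1308.3920.

\end{thebibliography}

\end{document}
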